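\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\MM}{\mathcal M}

\begin{document}
\title[Jost solutions at high energies]{Jost solutions and orthogonal polynomials at high energies for increasing recurrence coefficients of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Jacobi operators with coefficients $a_n\to\infty$ and a relatively small diagonal. Yafaev found the asymptotics of their Jost solutions and orthonormal polynomials for a bounded spectral parameter $z$. We remove the restriction on $z$.

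Under weaker assumptions than his, we obtain formulas that are uniform in sectors and show that the normalized Jost function tends to $1$ there. To reach the real axis, we allow the coefficients to be any bounded variation perturbation of a regular background, for instance of any log-concave sequence. Outside a set of energies of finite logarithmic measure, the spectral weight is then asymptotic to an explicit product, and Plancherel--Rotach formulas hold for all degrees simultaneously. Examples show that the size of the exceptional set and the exponent $2/3$ in our condition on the background are optimal.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Jacobi operators with increasing coefficients}

Let $a_n>0$ and $b_n\in\mathbb R$ for $n\ge0$, and put $a_{-1}=a_0$. The orthonormal polynomials $P_n(z)$ form the solution of
\begin{equation}\label{Jy}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n,\q n\ge0,
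\end{equation}
with $P_{-1}=0$, $P_0=1$. We write $u_n'=u_{n+1}-u_n$ and set
\[
\alpha_n=\frac1{2\sqrt{a_{n-1}a_n}},\q \beta_n=-\alpha_nb_n,\q
\kappa_n=\sqrt{\frac{a_n}{a_{n-1}}},\q \delta_n=\frac12\log\frac{\kappa_{n+1}}{\kappa_n}.
\]
Our standing assumptions are
\begin{gather}
a_n\to\infty,\q \sum a_n^{-1}=\infty,\q \beta_n\to\beta_\infty\in(-1,1),\label{A1}\\
\sum(|\beta_n'|+|\delta_n|)<\infty.\label{A2}
\end{gather}
By \e{A2} the sequence $\kappa_n$ converges, and by \e{A1} its limit is $1$. The Carleman condition in \e{A1} makes the Jacobi operator $J$ self-adjoint.

For $\Im z\ge0$ we put
\[
z_n=\alpha_nz+\beta_n=\cosh\gamma_n,\q \z_n=e^{-\gamma_n},\q q_n=\z_0\z_1\cdots\z_{n-1},
\]
where $\Re\gamma_n\ge0$ and $0\le\Im\gamma_n\le\pi$. Let $\z_\infty=\beta_\infty-i\sqrt{1-\beta_\infty^2}$ and $c_\infty=\z_\infty^{-1}(1-\z_\infty^2)^{1/2}$; powers are principal. For real $z=\lambda$ we write $\lambda_n$ for $z_n$. Then $|q_n|$ is eventually equal to a constant $|q_\infty|$, and we define
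\begin{equation}\label{tau0}
\tau_0(\lambda)=\frac{|q_\infty|^2}{2\pi a_0}
=\frac1{2\pi a_0}\exp\Big(-2\sum_{n:\,|\lambda_n|>1}\arccosh|\lambda_n|\Big).
\end{equation}

\subsection{Earlier results}

In the case \e{A1}, the main theorem of Yafaev \cite[Theorem~4.2]{Y} reads as follows. If \e{A2} holds and $\sum|\alpha_n'|<\infty$, then \e{Jy} has a Jost solution
\begin{equation}\label{Jost}
f_n(z)=a_n^{-1/2}q_n(z)(1+o(1)),\q n\to\infty,
\end{equation}
analytic for $\Im z>0$ and continuous for $\Im z\ge0$. (The product $q_n$ in \cite{Y} omits finitely many factors.) The spectral weight and the asymptotics of $P_n$ are then expressed through the Jost function $f_{-1}(z)$. Related results are due to Janas and Naboko \cite{JN} and to Aptekarev and Geronimo \cite{AG}, whose formula for the weight also contains a product of the type \e{tau0}. \'Swiderski and Trojan \cite{ST1,ST2} extended them to slowly oscillating and periodically modulated coefficients. In all these works $z$ stays in a compact set, and the size of the Jost function at infinity is left open.

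When $z$ grows with $n$, one meets a turning point, where $z_n$ crosses $\pm1$. Asymptotics away from the spectrum were found in \cite{GSV}. The turning point was treated by Wang and Wong \cite{WW} for coefficients with complete asymptotic expansions, and by Geronimo, Bruno and Van Assche \cite{GBV} and Geronimo \cite{G} for coefficients given by smooth functions (monotone and four times differentiable in \cite{G}). For bounded monotone coefficients, Kreimer, Last and Simon \cite{KLS} compared the weight near a spectral edge with an analogue of \e{tau0}, up to an unbounded factor.

\subsection{Main results}

We normalize the Jost function by
\[
D(z)=c_\infty^{-1}\sqrt{a_0}\,f_{-1}(z).
\]
The formulas replacing \e{Jost} are
\begin{align}
f_{n-1}(z)&=c_\infty\,a_{n-1}^{-1/2}(1-\z_n^2)^{-1/2}q_n\,(1+o(1)),\label{fas}\\
P_n(z)&=\sqrt{a_0}\,D(z)\,a_{n-1}^{-1/2}(1-\z_n^2)^{-1/2}q_n^{-1}(1+o(1)).\label{Pas}
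\end{align}
For bounded $z$, formula \e{fas} reduces to \e{Jost}. Our first result needs no assumption on $\alpha_n'$.

\begin{theorem}\label{T1}
Let \e{A1} and \e{A2} hold. Then the Jost solution exists, is analytic for $\Im z>0$ and continuous for $\Im z\ge0$, and $D(z)\neq0$ there. The spectral measure of $J$ is absolutely continuous, with weight
\begin{equation}\label{tau}
\tau(\lambda)=\tau_0(\lambda)|D(\lambda)|^{-2}.
\end{equation}
Let $\varepsilon>0$ and $\Sigma=\{z:\Im z\ge\max(0,\varepsilon|\Re z|-\varepsilon^{-1})\}$. Then $D(z)\to1$ as $z\to\infty$ in $\Sigma$, and \e{fas} holds as $n+|z|\to\infty$, $z\in\Sigma$. So does \e{Pas} if, in addition, $\Im z\ge\varepsilon$.
\end{theorem}

One would like to replace $\Sigma$ by the closed half-plane. Theorem~\ref{T3} below shows that this is impossible. To state a substitute, suppose that
\begin{equation}\label{A3}
\begin{gathered}
\log(a_{n+1}/a_n)=\sigma_n+\upsilon_n,\q \sum|\upsilon_n|<\infty,\q \sum|(\sigma_n^{2/3})'|<\infty,\\
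0<\sigma_n\le C\sigma_m\ \text{ for } n\ge m.
\end{gathered}
\end{equation}
This holds whenever $a_n=A_ne^{c_n}$, where $A_n$ is increasing and log-concave and $c_n$ is any sequence of bounded variation. For comparison, \e{A2} asks that $\log(a_{n+1}/a_n)$ have bounded variation. We put
\begin{gather*}
g_n=\sigma_n^{2/3},\q S_n=\sum_{m<n}\sigma_m,\q
\nu_n=|\upsilon_{n-1}|+|\upsilon_n|+|\beta_n'|+|g_{n-1}'|+|g_n'|,\\
\ell_n=\big(2(1-\beta_\infty)\sigma_n\big)^{-1/3},\q \chi_n(z)=2\ell_n^2\,(z_n-1),
\end{gather*}
where $\upsilon_{-1}=g'_{-1}=0$.

\begin{theorem}\label{T2}
Let \e{A1}, \e{A2} and \e{A3} hold. There is a set $\mathcal X\subset[1,\infty)$ with $\int_{\mathcal X}\lambda^{-1}d\lambda<\infty$ such that the following is true as $\lambda=\Re z\to+\infty$, $\lambda\notin\mathcal X$, while $\Im z\ge0$ and $n\ge0$ vary arbitrarily.
\begin{enumerate}[{\rm(i)}]
\item $D(z)\to1$. In particular, $\tau(\lambda)/\tau_0(\lambda)\to1$.
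\item Formula \e{fas} holds if $|\chi_n(z)|\to\infty$.
\item The function $\psi_n=(a_{n-1}\tau(\lambda))^{1/2}P_n(\lambda)$ satisfies
\begin{align}
\psi_n&=\frac{1+o(1)}{2\sqrt\pi\,(\lambda_n^2-1)^{1/4}}\exp\Big(-\frac{\gamma_n}2-\sum_{m>n}\Re\gamma_m\Big)
&&\text{if }\chi_n\to+\infty,\label{PR1}\\
\psi_n&=\ell_n^{1/2}\big(\Ai(\chi_n)+o(1)\big)&&\text{if }\chi_n=O(1),\label{PR2}\\
\psi_n&=\frac{\cos(\varphi_n-\pi/4)+o(1)}{\sqrt\pi\,(1-\lambda_n^2)^{1/4}}&&\text{if }\chi_n\to-\infty,\label{PR3}
\end{align}
where $\chi_n=\chi_n(\lambda)$ and $\varphi_n=\frac12\Im\gamma_n+\sum_{m<n}\Im\gamma_m$.
\end{enumerate}
One can take $\mathcal X=\emptyset$ if
\begin{equation}\label{Dini}
\lim_{N\to\infty}\sum_n\frac{\nu_n}{g_N+|S_n-S_N|}=0.
\end{equation}
\end{theorem}

The limit $\lambda\to-\infty$ is covered by the change $b_n\mapsto-b_n$. For power growth, $\sigma_n=p/(n+1)$, condition \e{Dini} is satisfied if the summable sequences $\upsilon_n$ and $\beta_n'$ are $o(1/(n\log n))$.

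\begin{theorem}\label{T3}
Let $\mathcal Z=\{\lambda\ge1:\tau(\lambda)\ge\frac32\tau_0(\lambda)\}$. In both assertions below, $b_n=0$ and $a_n$ is increasing.
\begin{enumerate}[{\rm(i)}]
\item For every positive continuous function $\psi(\lambda)\to\infty$, there are coefficients satisfying \e{A1}, \e{A2}, \e{A3} with $\int_{\mathcal Z}\psi(\lambda)\lambda^{-1}d\lambda=\infty$.
\item There are coefficients satisfying \e{A1}, \e{A2} such that $\sigma_n=\log(a_{n+1}/a_n)\asymp1/n$ and $\sum|(\sigma_n^r)'|<\infty$ for every $r>2/3$, but $\int_{\mathcal Z}\lambda^{-1}d\lambda=\infty$.
\end{enumerate}
\end{theorem}

Thus neither the bound on $\mathcal X$ nor the exponent $2/3$ can be improved, and the assumptions of \cite{Y} alone do not suffice on the real axis. We do not know whether the upper bound in the second line of \e{A3} is needed. The cases $|\beta_\infty|\ge1$ and $\sum a_n^{-1}<\infty$ are not considered here.

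\subsection{Structure of the paper}

Sect.~2 contains general estimates of transfer matrices, and Theorem~\ref{T1} is proved in Sect.~3. In Sect.~4 we select suitable turning points by means of a maximal function and a Marcinkiewicz integral, as in Calder\'on--Zygmund theory \cite{Stein}. The main difficulty is that the absolute sum of the reflections beyond the turning point may grow logarithmically. It is overcome in Sect.~5. There we use the positivity of the logarithm of the inverse transmission coefficient, an idea of Deift and Killip \cite{DK}, and evaluate it at a complex point, as does Denisov \cite{Den}. Theorem~\ref{T2} is proved in Sect.~6 and Theorem~\ref{T3} in Sect.~7.

Positive constants $C,c$ may depend on the coefficients, but not on $z$ or on the parameters $N,L,\ep$ introduced below.

\section{Transfer matrices}

We first diagonalize \e{Jy}. Then we give two estimates for the resulting products of matrices.

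\subsection{Diagonalization}

For a solution $u$ of \e{Jy}, put
\[
V_n=(v_n,\tilde v_n)^\top=\big((2\alpha_n)^{-1/2}u_n,\ (2\alpha_n)^{1/2}a_{n-1}u_{n-1}\big)^\top .
\]
Then \e{Jy} becomes
\begin{equation}\label{V}
V_{n+1}=\diag(e^{\delta_n},e^{-\delta_n})\begin{pmatrix}2z_n&-1\\1&0\end{pmatrix}V_n .
\end{equation}
Let $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $H(r)=\exp(r\mathsf X)$. If $z_n\ne\pm1$, the last matrix in \e{V} equals $H_n\diag(\z_n^{-1},\z_n)H_n^{-1}$, where
\[
H_n=(1-\z_n^2)^{-1/2}\begin{pmatrix}1&\z_n\\ \z_n&1\end{pmatrix}
=H\Big(\frac14\log\frac{z_n+1}{z_n-1}\Big).
\]
Put $Y_n=(\xi_n,\eta_n)^\top=H_n^{-1}V_n$, $\mu_n=\z_n^2$ and $\Lambda_n=\diag(1,\mu_n)$. The vector $\kappa_n^{-1/2}q_nY_n$ is carried from $n$ to $n+1$ by the matrix
\begin{equation}\label{M}
M_n=H_{n+1}^{-1}\diag(1,e^{-2\delta_n})H_n\Lambda_n=G_nH(r_n)\Lambda_n,
\end{equation}
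where
\begin{equation}\label{rG}
r_n=\frac12\int_{z_n}^{z_{n+1}}\frac{ds}{s^2-1},\qquad \|G_n-I\|\le\frac{C|\delta_n|}{|1-\z_{n+1}^2|}.
\end{equation}
The product $T(m,n)=M_{n-1}\cdots M_m$ makes sense whenever $z_m,z_n\neq\pm1$, because the intermediate factors $H_l$ cancel.

To the polynomials and to any solution $f$ we attach the column and the row
\[
\Phi_n=(a_0\kappa_n)^{-1/2}q_nY_n(P),\qquad
\Psi_n=c_\infty^{-1}\kappa_n^{1/2}q_n^{-1}\big(\eta_n(f),-\xi_n(f)\big).
\]
Since Wronskians are constant,
\begin{equation}\label{PhiPsi}
\Phi_n=T(m,n)\Phi_m,\q \Psi_m=\Psi_nT(m,n),\q \Psi_n\Phi_n=c_\infty^{-1}\sqrt{a_0}f_{-1}.
\end{equation}
Every sequence of rows satisfying the second relation comes from a solution $f$. Moreover, $\Phi_0=H_0^{-1}(1,0)^\top$ and
\begin{equation}\label{back}
P_n=\frac{\sqrt{a_0}\,(\Phi_n^{(1)}+\z_n\Phi_n^{(2)})}{\sqrt{a_{n-1}}\,(1-\z_n^2)^{1/2}q_n},\qquad
f_{n-1}=\frac{c_\infty q_n(\Psi_n^{(1)}-\z_n\Psi_n^{(2)})}{\sqrt{a_{n-1}}\,(1-\z_n^2)^{1/2}}.
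\end{equation}
With $\omega_n=|z|\alpha_n$, we also have the elementary relations
\begin{equation}\label{elem}
|1-\z_n^2|\asymp\frac{|z_n^2-1|^{1/2}}{1+\omega_n},\qquad
\sinh\Re\gamma_n\ge\frac{\Im z_n}{|z_n^2-1|^{1/2}}.
\end{equation}

\subsection{Damped reflections}

For a sequence of matrices $A_n$ and an interval $\mathcal I$ of integers, set
\[
\dev(A;\mathcal I)=\sup_{m<n\text{ in }\mathcal I}\|A_{n-1}\cdots A_m-\Lambda_{n-1}\cdots\Lambda_m\|.
\]
Two simple facts will be used without comment. First, small deviations on two intervals with a common endpoint give a deviation at most $C$ times their sum on the union. Second, if all partial products of the $A_n$ are bounded and $\sum\|\tilde A_n-A_n\|\le1$, then the partial products of $\tilde A_n$ and $A_n$ differ by at most $C\sum\|\tilde A_n-A_n\|$ (Duhamel's formula).

For $m\le n$ let $K(m,n)=K(n,m)=\prod_{m<l\le n}|\mu_l|$, and put
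\[
\|\rho\|_{\mathcal I}^2=\sum_{m,n\in\mathcal I}|\rho_m\rho_n|K(m,n)\le\Big(\sum_{n\in\mathcal I}|\rho_n|\Big)^2 .
\]

\begin{lemma}\label{damp}
If $\|\rho\|_{\mathcal I}$ is small enough, then $\dev(H(\rho)\Lambda;\mathcal I)\le C\|\rho\|_{\mathcal I}$. The upper left entry of every partial product is $1+O(\|\rho\|_{\mathcal I}^2)$.
\end{lemma}

\begin{proof}
Since $\sum|\rho_n|^2\le\|\rho\|_{\mathcal I}^2$, we may drop the factors $\cosh\rho_n$ and write $\rho_n$ for $\tanh\rho_n$. The recursion is then $\xi_{n+1}=\xi_n+\rho_n\mu_n\eta_n$, $\eta_{n+1}=\rho_n\xi_n+\mu_n\eta_n$. Hence
\[
\eta_n=\eta_m\prod_{m\le l<n}\mu_l+\sum_{m\le j<n}\rho_j\xi_j\prod_{j<l<n}\mu_l .
\]
Squaring shows that $\sum_{j\le n}|\rho_j|K(j,n)$ and $\sum_{j\ge m}|\rho_j|K(m,j)$ do not exceed $\|\rho\|_{\mathcal I}$. Substitution into the first recursion gives
\[
|\xi_n-\xi_m|\le\|\rho\|_{\mathcal I}|\eta_m|+\|\rho\|_{\mathcal I}^2\max_{m\le j<n}|\xi_j| .
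\]
Both assertions follow from these two formulas.
\end{proof}

\subsection{Removal of the regular part}

The next lemma rests on a transformation of Harris--Lutz type; see \cite{BL}. Put $p_n=\omega_n(1+\omega_n)^{-2}$.

\begin{lemma}\label{red}
Let $\sigma_n,\hat\upsilon_n,\nu_n$ and $\theta_n\in(0,1]$ be any real numbers such that, for $n\in\mathcal I$,
\[
\log\frac{\alpha_n}{\alpha_{n+1}}=\sigma_n+\hat\upsilon_n,\q
|\hat\upsilon_n|+|\beta_n'|+|\delta_n|\le C_0\nu_n,\q
|z_n^2-1|\ge\theta_n(1+\omega_n)^2 .
\]
Put
\begin{gather*}
\rho_n(z)=\frac{\beta_n'-z\alpha_n\hat\upsilon_n}{2(z_n^2-1)}=O(\nu_n/\theta_n),\\
\mathcal R(\mathcal I)=\sup_{\mathcal I}\frac{|\sigma_n|}{\theta_n^{3/2}}
+\sum_{\mathcal I}\Big(\frac{p_n\sigma_n^2+|\sigma_n|\nu_n}{\theta_n^{5/2}}+\frac{|\sigma_n'|}{\theta_n^{3/2}}+\frac{\nu_n^2}{\theta_n^2}+\frac{\nu_n}{\theta_n^{1/2}}\Big).
\end{gather*}
Then
\[
\dev(M;\mathcal I)\le C\big(\dev(H(\rho)\Lambda;\mathcal I)+\mathcal R(\mathcal I)\big),
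\]
provided the right-hand side is small enough. The constants depend only on $C_0$ and $\sup|\beta_n|$.
\end{lemma}

\begin{proof}
We have
\[
z_{n+1}-z_n=\beta_n'-z\alpha_n(\sigma_n+\hat\upsilon_n)+O\big(\omega_n(\sigma_n^2+\nu_n^2)\big).
\]
As $(|\sigma_n|+\nu_n)/\theta_n$ is small, $|s^2-1|\ge\theta_n(1+\omega_n)^2/2$ for $s\in[z_n,z_{n+1}]$. Put $r_n^0=-z\alpha_n\sigma_n/(2(z_n^2-1))$, so that $|r_n^0|\le p_n|\sigma_n|/\theta_n$. By \e{M}, \e{rG} and \e{elem},
\[
M_n=\big(I+(\rho_n+r_n^0)\mathsf X\big)\Lambda_n+O\big((p_n\sigma_n^2+\nu_n^2)\theta_n^{-2}+\nu_n\theta_n^{-1/2}\big).
\]
The matrix
\[
B_n=\frac{r_n^0}{1-\mu_n}\begin{pmatrix}0&-\mu_n\\1&0\end{pmatrix}
\]
satisfies $B_n\Lambda_n-\Lambda_nB_n=r_n^0\mathsf X\Lambda_n$. It has the form $\sigma_nF(z\alpha_n,\beta_n)$. On the segment joining two consecutive arguments $(U,\beta)$ of $F$, differentiation gives
\[
\|F\|\le Cp_n\theta_n^{-3/2},\qquad \|U\partial_UF\|+\|\partial_\beta F\|\le Cp_n\theta_n^{-5/2}.
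\]
Therefore
\[
\|B_{n+1}-B_n\|+\|B_n\|(|\rho_n|+|r_n^0|)\le C|\sigma_n'|\theta_n^{-3/2}+Cp_n|\sigma_n|(|\sigma_n|+\nu_n)\theta_n^{-5/2}.
\]
It follows that the norms of the matrices
\[
(I+B_{n+1})^{-1}M_n(I+B_n)-H(\rho_n)\Lambda_n
\]
have sum at most $C\mathcal R(\mathcal I)$. Also $\sup\|B_n\|\le C\mathcal R(\mathcal I)$, and the lemma follows.
\end{proof}

\section{Asymptotics in sectors}

In this section only \e{A1} and \e{A2} are assumed.

\subsection{Indices far from turning points}

\begin{proposition}\label{far}
Fix $c_0>0$ and suppose that $|z_n^2-1|\ge c_0$ for all $n$ in a finite or infinite interval $\mathcal I$. Then $\dev(M;\mathcal I)\to0$ as $\min\mathcal I+|z|\to\infty$, uniformly in $\mathcal I$ and $z$.
\end{proposition}

\begin{proof}
For fixed $n$ we have $M_n-\Lambda_n\to0$ as $z\to\infty$. So it suffices to let $m=\min\mathcal I\to\infty$. We use Lemma~\ref{red} with
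\[
\sigma_n=\log(\kappa_n\kappa_{n+1}),\q \hat\upsilon_n=0,\q \nu_n=|\beta_n'|+|\delta_n|
\]
and a constant $\theta_n$. Here $\sigma_n\to0$ and $\sum(|\sigma_n'|+\nu_n)<\infty$, so only $\sum p_n\sigma_n^2$ needs an estimate. The numbers $h_n=(1+\omega_n)^{-1}$ lie in $(0,1]$, and $\sigma_nh_n'\asymp p_n\sigma_n^2$. Summation by parts gives, uniformly in $z$,
\[
\sum_{n\ge m}p_n\sigma_n^2\le C\Big(\sup_{n\ge m}|\sigma_n|+\sum_{n\ge m}|\sigma_n'|\Big)\to0 .
\]
It remains to apply Lemma~\ref{damp}, noting that $\sum_{n\ge m}|\rho_n|\le C\sum_{n\ge m}\nu_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

For large $n$ the real points $\pm1-\beta_n$ are at a fixed positive distance from $\alpha_n\Sigma$. Hence $|z_n^2-1|\ge c$ for $z\in\Sigma$ if $n$ or $|z|$ is large. By Proposition~\ref{far}, the limit
\[
\Psi_m=\lim_{n\to\infty}(1,0)T(m,n)
\]
exists locally uniformly in $z$ for large $m$. It defines a solution $f$ with the required analyticity and continuity, and
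\begin{equation}\label{Psi}
\|\Psi_m-(1,0)\|\le\dev(M;[m,\infty)).
\end{equation}
By \e{back}, this proves \e{fas} and \e{Jost}. If $z\to\infty$ in $\Sigma$, then also $\Phi_n=(1,0)^\top+o(1)$ uniformly in $n$. This gives $D=\Psi_n\Phi_n\to1$ and \e{Pas}.

Let $z$ lie in a compact subset of the open upper half-plane. By \e{elem}, $1-|\mu_n|\ge c\alpha_n$. Hence $q_n\to0$ and
\[
\sum|f_n|^2\le C\sum(|q_n|^2-|q_{n+1}|^2)<\infty .
\]
Since $J$ is self-adjoint, $f_{-1}\ne0$, and the Weyl function is $m(z)=-f_0/(a_0f_{-1})$. The vectors $\Phi_n$ are bounded for large $n$. Their second components tend to $0$, by \e{PhiPsi}, Proposition~\ref{far} and $q_n\to0$. So $\Phi_n^{(1)}\to D$, which completes the proof of \e{Pas}.

For real $\lambda$, the quantity $a_{n-1}\Im(f_n\bar f_{n-1})$ does not depend on $n$. By \e{Jost} it equals $-|q_\infty|^2\sqrt{1-\beta_\infty^2}$. Thus $f_{-1}(\lambda)\neq0$, and $m$ is continuous up to the real axis. As $|c_\infty|^2=2\sqrt{1-\beta_\infty^2}$, we get $\pi^{-1}\Im m(\lambda)=\tau_0|D|^{-2}$. This proves absolute continuity and \e{tau}. \qed

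\section{Choice of the turning point}

In Sect.~4--6 we assume \e{A3} and use the sequences $\sigma_n,g_n,S_n,\nu_n$ of Sect.~1.3. Then $\sum\nu_n<\infty$, $\sigma_n\to0$ and $S_n\to\infty$. Changing finitely many terms, we may suppose that $\sigma_n\le g_n\le1$. The number $\hat\upsilon_n=\log(\alpha_n/\alpha_{n+1})-\sigma_n$ and $\delta_n$ are $O(\nu_n)$ for $n\ge1$. For large $n$, put $E_n=(1-\beta_n)/\alpha_n$. Then
\begin{equation}\label{E}
z_n-1=(1-\beta_n)(z/E_n-1),\qquad (\log E_n)'=\sigma_n+O(\nu_n).
\end{equation}

\subsection{Good indices}

Fix a small $\ep>0$ and let
\[
\nu(n,d)=\sum_{m:\,|S_m-S_n|\le d}\nu_m .
\]
Let $\Delta_n$ be the least number $\Delta\ge g_n$ such that $\nu(n,d)\le\ep d$ for all $d\ge\Delta$. Given $N$, put
\[
g=g_N,\q d_n=g+|S_n-S_N|,\q \MM(N)=\sum_n\frac{\nu_n\Delta_n^{1/2}}{(\Delta_n+d_n)^{3/2}} .
\]
We call $N$ \emph{good} if $\nu(N,d)\le\ep d/2$ for all $d\ge g$ and $\MM(N)\le\ep$. Otherwise $N$ is \emph{bad}.

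\begin{lemma}\label{count}
If the intervals $[S_N,S_N+l_N)$, $N\in\mathcal N$, are disjoint and $l_N\le g_N$, then
\begin{equation}\label{Marc}
\sum_{N\in\mathcal N}l_N\MM(N)\le4\sum\nu_n .
\end{equation}
The sum of $\sigma_N$ over all bad $N$ is finite. Under \e{Dini}, all large $N$ are good.
\end{lemma}

\begin{proof}
If $s\in[S_N,S_N+l_N)$, then $|S_n-s|\le d_n$. So \e{Marc} follows from the identity $\Delta^{1/2}\int_{\mathbb R}(\Delta+|s|)^{-3/2}ds=4$. With $l_N=\sigma_N$, it shows that the sum of $\sigma_N$ over the indices with $\MM(N)>\ep$ is finite.

If $\nu(N,d)>\ep d/2$ for some $d\ge g_N$, then $[S_N,S_{N+1}]\subset[S_N-d,S_N+d]$. By the Vitali covering lemma, the union of the latter intervals has measure at most $20\ep^{-1}\sum\nu_n$.

Finally, $\MM(N)$ and $\nu(N,d)/(2d)$, $d\ge g$, do not exceed $\sum\nu_n/d_n$.
\end{proof}

From now on $N$ is large and good. Then
\begin{equation}\label{good}
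|g_n-g|\le\ep d_n,\q \Delta_n\le2d_n,\q \sum_{d_n\le d}\nu_n\le\ep d,\q \sum_{d_n\le d}\sigma_n\le Cd .
\end{equation}
For the second inequality, note that $\nu(n,d)\le\nu(N,2d)$ if $d\ge d_n$. Dyadic summation gives, for fixed $k>1$,
\begin{equation}\label{dyad}
\sum_{d_n\ge d}\nu_nd_n^{-k}\le C\ep d^{1-k},\qquad \sum_{d_n\le d}\nu_nd_n^{-1/2}\le C\ep d^{1/2}.
\end{equation}
The same bounds hold with $\nu_n$ replaced by $\sigma_n$ and $\ep$ by $1$. Also, by \e{good},
\begin{equation}\label{MN}
\sum\nu_n\Delta_nd_n^{-2}\le C\sum\nu_n\Delta_n^{1/2}d_n^{-3/2}\le C\MM(N)\le C\ep .
\end{equation}

\subsection{Five zones}

Put $\ell=\ell_N$, so that $\ell\sigma_N\asymp g$. We consider the points
\begin{equation}\label{zw}
z=E_N(1+\ell\sigma_Nw),\q w=x+iy,\q |x|\le6,\q 0\le\Im z\le\Re z .
\end{equation}
Let $L\ge L_0$, where $L_0$ is a large constant, and suppose that $\ep L$ and $Lg$ are small. Put $n_\pm=N\pm\lfloor L\ell\rfloor$. By \e{good} and induction on $|n-N|$,
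\begin{equation}\label{mid}
\sigma_n=\sigma_N(1+O(\ep L))\q\text{for }n_-\le n\le n_+,\qquad d_{n_\pm}\asymp Lg .
\end{equation}
The \emph{near zones} are
\[
\mathcal I_\pm=\{n:\pm(n-n_\pm)\ge0,\ |S_n-S_N|\le1\}.
\]
By \e{E} and \e{good}, $\log(E_n/E_N)=S_n-S_N+O(\ep d_n)$ there. Hence
\begin{equation}\label{near}
\mp(\Re z_n-1)\asymp d_n,\q \Im z_n\asymp gy,\q \Re z_n+1\ge c,\q \omega_n\le C\qquad(n\in\mathcal I_\pm).
\end{equation}
The \emph{far zones} are $[0,\min\mathcal I_-]$ and $[\max\mathcal I_+,\infty)$. Since $\log E_n-S_n$ converges, we have $\Re z_n\ge1+c$ on the first and $|\Re z_n|\le1-c$ on the second. So Proposition~\ref{far} applies to both.

On $\mathcal I_\pm$ we use Lemma~\ref{red} with $\theta_n=cd_n$. Then $|\rho_n(z)|\le C\varrho_n$, where $\varrho_n=\nu_n/d_n\le\ep$.

\begin{lemma}\label{R}
$\mathcal R(\mathcal I_\pm)\le C(L^{-3/2}+\ep)$.
\end{lemma}

\begin{proof}
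By \e{good} and \e{mid}, $\sigma_nd_n^{-3/2}\le C(L^{-1}+\ep)^{3/2}$. Next,
\[
\sigma_n\le\Delta_n^{3/2},\q \nu_n\le\Delta_n,\q |\sigma_n'|\le C\Delta_n^{1/2}\nu_n .
\]
So \e{MN} and \e{dyad} bound all the sums in $\mathcal R$ by $C\ep$, except $\sum\sigma_n^2d_n^{-5/2}$. In that sum we estimate one factor $\sigma_n$ by $\sigma_N+\sum|\sigma_l'|$, where $l$ runs between $N$ and $n$. By \e{dyad} for $\sigma_n$, the result is at most
\[
C\sigma_N(Lg)^{-3/2}+C\sum_l|\sigma_l'|d_l^{-3/2}\le C(L^{-3/2}+\ep).\qedhere
\]
\end{proof}

\subsection{Damping in the near zones}

For $n\in\mathcal I_+$ put
\[
y_n=g^{-1}d_n^{-1/2}\sup_{m\ge n}\sigma_m .
\]
This sequence decreases. By \e{A3}, $y_n\le C(g_n/d_n)^{1/2}\le CL_0^{-1/2}\le1$.

\begin{lemma}\label{norms}
For all points \e{zw}, $\|\varrho\|_{\mathcal I_-}\le C\ep$. Moreover,
\begin{align}
\|\varrho\|^2_{\mathcal I_+}&\le C\ep\MM(N)&&\text{if }y\ge1,\label{n1}\\
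\|\varrho\|_{\mathcal I_+\cap[n,\infty)}&\le C\ep&&\text{if }n\in\mathcal I_+,\ y\ge y_n.\label{n2}
\end{align}
\end{lemma}

\begin{proof}
For $n\in\mathcal I_\pm$, let $\sum'$ denote summation over $m\in\mathcal I_\pm$ with $\pm(m-n)\ge0$. Put $U_n=\sum'\varrho_mK(m,n)$. The square of each norm is at most $2\sum\varrho_nU_n$, with $n$ in the corresponding interval.

By the definition of $\Delta_n$, we have $\sum\nu_l\le\ep(\Delta_n+\sum\sigma_l)$, where $l$ runs from $n$ to $m$ inclusive. The weight $K(m,n)/d_m$ decreases as $m$ moves away from $n$. So summation by parts gives
\begin{equation}\label{U}
U_n\le\ep\Delta_n/d_n+\ep{\sum}'\sigma_md_m^{-1}K(m,n).
\end{equation}

On $\mathcal I_-$, \e{near} gives $1-|\mu_m|\ge cd_m^{1/2}\ge cg_m^{1/2}$. Therefore
\[
\sigma_m\le C(1-|\mu_m|)g_m\le C(1-|\mu_m|)\Big(2\Delta_n+\ep\sum_{l=m}^n\sigma_l\Big).
\]
By telescoping, $\sum_{m\le l}(1-|\mu_m|)K(m,n)\le K(l,n)$. Hence $Z=\sum'\sigma_mK(m,n)$ satisfies $Z\le C\Delta_n+C\ep Z$, and so $Z\le C\Delta_n$. Thus $U_n\le C\ep\Delta_n/d_n$, and the first assertion follows from \e{MN}.

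On $\mathcal I_+$, put $\bar y=\min(y,1)$. By \e{elem} and \e{near},
\[
1-|\mu_m|\ge cg\bar y\,d_m^{-1/2}.
\]
So $\sigma_m/d_m\le C(1-|\mu_m|)y_n/\bar y$ for $m\ge n$. Since $\sum'(1-|\mu_m|)K(m,n)\le2$, \e{U} yields
\[
U_n\le C\ep(\Delta_n/d_n+y_n/\bar y).
\]
Now \e{n1} follows from $y_n\le C(\Delta_n/d_n)^{1/2}$ and \e{MN}. For \e{n2} we use \e{MN} and the bound
\[
\sum_{m\ge n}\varrho_my_m\le y_nd_n^{1/2}\sum_{m\ge n}\nu_md_m^{-3/2}\le C\ep y_n .\qedhere
\]
\end{proof}

\section{A maximal estimate in the oscillatory zone}

For $y=0$ there is no damping on $\mathcal I_+$. In this section we show that the deviation is nevertheless small for most $x$. In Sect.~5.1 and in Lemma~\ref{max} we take $L=L_0$.

\subsection{A model product}

The numbers $\rho_n^0=\rho_n(E_N)$, $n\in\mathcal I_+$, are real, do not depend on $w$, and are $O(\varrho_n)$. The matrices $M_n^0(w)=H(\rho_n^0)\Lambda_n(w)$ are analytic for $y>0$ and continuous for $y\ge0$, for all real $x$. Let $(\mathsf a(w),\mathsf b(w))$ be the first row of their product from $n_+$ to $\max\mathcal I_+$.

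\begin{lemma}\label{weak}
There is a set $\mathcal Y_N\subset[-6,6]$ of measure at most $C\MM(N)$ such that
\begin{equation}\label{ab}
(\mathsf a(w),\mathsf b(w))=(1,0)+O(\sqrt\ep)\q\text{for }x\in[-6,6]\setminus\mathcal Y_N,\ 0\le y\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Multiplication of a row $(\xi,\eta)$ by $H(\rho_n^0)$ preserves $|\xi|^2-|\eta|^2$, and multiplication by $\Lambda_n$ does not decrease it. So $|\mathsf a|^2\ge1+|\mathsf b|^2$ in the closed half-plane. Hence $h=\log\mathsf a$ is analytic and $\Re h\ge0$. By Lemma~\ref{damp} and \e{n1}, we can choose the branch so that $|h(i)|\le C\ep\MM(N)$.

The function $\phi=h/(h+\ep)$ satisfies $|\phi|^2\le\Re\phi\le1$. Thus $\Re\phi$ is the Poisson integral of its nonnegative boundary values, and
\[
\int_{\mathbb R}\frac{\Re\phi(x)}{1+x^2}\,dx=\pi\Re\phi(i)\le C\MM(N).
\]
By the Hardy--Littlewood weak type inequality, the set $\mathcal Y_N$ of those $x\in[-6,6]$ for which $\sup_{0<y\le1}\Re\phi(x+iy)>1/4$ has measure at most $C\MM(N)$. For the other $x$ we have $|\phi|\le1/2$, whence $|h|\le\ep$. This gives \e{ab}.
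\end{proof}

\subsection{Partial products}

We pass from the full product to all partial products. The argument is modelled on the classical comparison of the partial sums of a lacunary series with its Abel means.

\begin{lemma}\label{max}
If $x\in[-6,6]\setminus\mathcal Y_N$ and $0\le y\le1$, then $\dev(M^0;\mathcal I_+)\le C\sqrt\ep$. Under \e{Dini} and for large $N$, this is true for all $x\in[-6,6]$.
\end{lemma}

\begin{proof}
The last assertion follows at once from Lemma~\ref{damp}. For the first, put $\Pi_l=\prod_{n_+\le j<l}\mu_j$ and
\[
\hat M_l=\begin{pmatrix}\cosh\rho_l^0&\Pi_{l+1}\sinh\rho_l^0\\ \Pi_{l+1}^{-1}\sinh\rho_l^0&\cosh\rho_l^0\end{pmatrix},\qquad
\hat T_n=\hat M_{n-1}\cdots\hat M_{n_+}.
\]
Then
\begin{equation}\label{inter}
M^0_{n-1}\cdots M^0_m=\diag(1,\Pi_n)\,\hat T_n\hat T_m^{-1}\diag(1,\Pi_m^{-1}).
\end{equation}
For $y=0$ we have $|\Pi_l|=1$ and $\hat T_n\in SU(1,1)$.

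Let $y\le y_n$ and $l<n$. By \e{near}, $|\partial_w\gamma_j|\le Cgd_j^{-1/2}$. By \e{A3}, $gy_n\le Cd_n^{-1/2}\sigma_j$ for $j\le n$. Hence
\begin{equation}\label{Pi}
\Big|\log\frac{\Pi_{l+1}(x+iy)}{\Pi_{l+1}(x)}\Big|\le Cd_n^{-1/2}\sum_{n_+\le j\le l}\sigma_jd_j^{-1/2}\le C(d_l/d_n)^{1/2}.
\end{equation}
Together with \e{dyad}, this gives
\begin{equation}\label{comp}
\sum_{n_+\le l<n}\|\hat M_l(x+iy)-\hat M_l(x)\|\le Cd_n^{-1/2}\sum_{n_+\le l<n}\nu_ld_l^{-1/2}\le C\ep .
\end{equation}

We prove by induction that $\hat T_n(x)=I+O(\sqrt\ep)$ on $\mathcal I_+$. Suppose that $\|\hat T_l(x)-I\|\le1$ for $l<n$. Since $\hat M_{n-1}(x)=I+O(\ep)$ and all determinants equal $1$, the partial products of the $\hat M_l(x)$, $l<n$, are bounded by $9$. By \e{comp},
\[
\hat T_n(x+iy_n)=\hat T_n(x)+O(\ep).
\]
At the point $w=x+iy_n$, the product of the $M_l^0$ from $n$ to $\max\mathcal I_+$ has first row $(1,0)+O(\ep)$, by \e{n2} and Lemma~\ref{damp}. In view of \e{inter}, the first row of $\hat T_n(w)$ therefore equals $(\mathsf a(w),\mathsf b(w))+O(\ep)$. By \e{ab}, the first row of $\hat T_n(x)$ is $(1,0)+O(\sqrt\ep)$. A matrix in $SU(1,1)$ is determined by its first row, so $\|\hat T_n(x)-I\|\le C_1\sqrt\ep$. The constant $C_1$ does not depend on $n$, and the induction closes if $C_1\sqrt\ep\le1$.

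By \e{inter}, this settles the case $y=0$. For $0<y\le1$, split $\mathcal I_+$ into the part where $y_n\ge y$ and the part where $y_n<y$. On the first part, $|\Pi_n|\asymp1$ by \e{Pi} and $\hat T_n(x+iy)=I+O(\sqrt\ep)$ by \e{comp}. On the second part we use \e{n2} and Lemma~\ref{damp}. The single step between the two parts contributes $O(\ep)$.
\end{proof}

Under \e{Dini} we put $\mathcal Y_N=\emptyset$. We now return to an arbitrary $L\ge L_0$; increasing $L$ only shrinks $\mathcal I_\pm$.

\begin{proposition}\label{zones}
For all points \e{zw} with $x\notin\mathcal Y_N$,
\[
\dev(M;\mathcal I_\pm)\le C(L^{-3/2}+\sqrt\ep).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{red} and \ref{R}, it suffices to show that $\dev(H(\rho(z))\Lambda;\mathcal I_\pm)\le C\sqrt\ep$. On $\mathcal I_-$, and on $\mathcal I_+$ for $y\ge1$, this follows from Lemmas~\ref{damp} and \ref{norms}. On $\mathcal I_+$ for $y\le1$, it follows from Lemma~\ref{max}, because
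\[
\sum|\rho_n(z)-\rho_n^0|\le Cg\sum\nu_nd_n^{-2}\le C\ep .\qedhere
\]
\end{proof}

\section{Passage through the turning point}

Call a sequence of points \e{zw} \emph{admissible} if $\ep\to0$ and $N\to\infty$ along it, $N$ is good for this $\ep$, and $x\notin\mathcal Y_N$. We write $o_*(1)$ for a quantity whose upper limit in norm along the sequence, taken for fixed $L$, tends to $0$ as $L\to\infty$. By Propositions~\ref{far} and \ref{zones},
\begin{equation}\label{out}
\dev(M;[0,n_-])+\dev(M;[n_+,\infty))=o_*(1).
\end{equation}

\subsection{The Airy zone}

\begin{lemma}\label{Airy}
Consider an admissible sequence. If $y\to\infty$, then $\dev(M;[n_-,n_+])\to0$ for each $L$. If $w\to w_0$, then
\begin{equation}\label{TL}
T(n_-,n_+)=\begin{pmatrix}1&0\\O(1)&0\end{pmatrix}+o_*(1).
\end{equation}
If moreover $z$ is real and $t=(n-N)/\ell$ is bounded, then
\begin{equation}\label{vA}
(a_{n-1}\tau_0(z))^{1/2}P_n(z)=\ell^{1/2}(\Ai(w_0-t)+o(1)).
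\end{equation}
\end{lemma}

\begin{proof}
On $[n_-,n_+]$ we have $\sum|z_n'|\le CLg$ and $\sum|\delta_n|\le C\ep Lg$. If $y\to\infty$, then $|s^2-1|\ge cgy$ for $s\in[z_n,z_{n+1}]$. The first assertion now follows from \e{M} and \e{rG}.

Let $w\to w_0$. By \e{E}, \e{mid} and the identity $2(1-\beta_\infty)\ell^3\sigma_N=1$,
\begin{equation}\label{chi}
2\ell^2(z_n-1)=w_0-t+o(1),\q |t|\le L .
\end{equation}
Put $\dot v_n=\ell(v_n-\tilde v_n)$. Without its diagonal factor, \e{V} reads
\begin{equation}\label{Euler}
v_{n+1}=v_n+\ell^{-1}\dot v_n+2(z_n-1)v_n,\qquad \dot v_{n+1}=\dot v_n+2\ell(z_n-1)v_n .
\end{equation}
In these coordinates the diagonal factors are $I+O(\ell|\delta_n|)$, and $\ell\sum|\delta_n|\to0$. So the transfer matrices converge, uniformly on $[-L,L]$, to those of the equation $\ddot v=(w_0-t)v$.

Put $k=(w_0-t)^{1/2}$, $0\le\arg k\le\pi/2$, and $\phi=2k^3/3$. Let $\phi_\pm$ be the values of $\phi$ at $t=\pm L$. By \e{chi}, $\ell\gamma_n=k+o(1)$. Hence $q_{n_+}/q_{n_-}\to e^{\phi_+-\phi_-}$, and at $n=n_\pm$
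\begin{equation}\label{Y}
Y_n=(2\ell k)^{-1/2}\Big[\begin{pmatrix}k&1\\k&-1\end{pmatrix}+o(1)\Big]\begin{pmatrix}v_n\\ \dot v_n\end{pmatrix}.
\end{equation}
Take the solutions $\Ai(w_0-t)$ and $\mathcal B(t)=e^{-i\pi/6}\Ai(e^{-2\pi i/3}(w_0-t))$. By the standard asymptotics of the Airy function \cite[Chapter~11]{O}, the vector $\sqrt{\pi/k}\,(kv+\dot v,\,kv-\dot v)$ has the following form:
\begin{align*}
&e^{-\phi}\,(1+o(1),\,o(1))&&\text{for }v=\Ai(w_0-t),\ t\to-\infty,\\
&e^{-\phi}\,(1+o(1),\,O(1))&&\text{for }v=\Ai(w_0-t),\ t\to+\infty,\\
&e^{\phi}\,(o(1),\,1+o(1))&&\text{for }v=\mathcal B(t),\ t\to\pm\infty.
\end{align*}
Thus, as $L\to\infty$, the limit of $T(n_-,n_+)$ maps a vector $(1,0)^\top+o(1)$ to $(1+o(1),O(1))^\top$. It maps a vector $(0,1)^\top+o(1)$ to $O(e^{2\Re(\phi_+-\phi_-)})$. Since $\Re\phi_+\le0$ and $\Re\phi_-\to+\infty$, this proves \e{TL}.

By \e{out}, $Y_{n_-}(P)=\sqrt{a_0}\,q_{n_-}^{-1}((1,0)^\top+o_*(1))$. Expanding these data in the two Airy solutions, we get for bounded $t$
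\[
(a_{n-1}a_n)^{1/4}P_n=(2\pi a_0\ell)^{1/2}q_{n_-}^{-1}e^{\phi_-}\big(\Ai(w_0-t)+o_*(1)\big).
\]
For real $z$ we have $q_{n_-}>0$, $|q_\infty|=|q_{n_+}|$ and $\Re\phi_+=0$. So $|q_\infty|/q_{n_-}\to e^{-\phi_-}$, and \e{vA} follows from \e{tau0}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

We first construct $\mathcal X$. Fix a small $\ep$. Let $N_1$ be a large good index, and let $N_{j+1}$ be the first good index with $S_{N_{j+1}}\ge S_{N_j}+g_{N_j}$. Every large $\lambda$ satisfies $E_N\le\lambda<E_{N+1}$ for some $N$. By \e{E} and Lemma~\ref{count}, the values of $\lambda$ that correspond to bad $N$ form a set of finite logarithmic measure.

If $N$ is good, then $S_{N_j}\le S_N<S_{N_j}+g_{N_j}$ for some $j$. By \e{E} and \e{good}, $|\log(\lambda/E_{N_j})|\le3g_{N_j}$. So $\lambda$ has the form \e{zw} with the index $N_j$. The values of $\lambda$ for which $x\in\mathcal Y_{N_j}$ have total logarithmic measure at most
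\[
C\sum_jg_{N_j}\MM(N_j)<\infty,
\]
by Lemma~\ref{weak} and \e{Marc}. Thus, outside a set $\mathcal X_\ep$ of finite logarithmic measure, every $\lambda\ge1$ has the form \e{zw} with a good index $N$ and $x\notin\mathcal Y_N$. Under \e{Dini}, $\mathcal X_\ep$ is bounded.

Choose $\lambda^{(j)}\uparrow\infty$ so that $\mathcal X_{1/j}\cap[\lambda^{(j)},\infty)$ has logarithmic measure at most $2^{-j}$, and is empty under \e{Dini}. Put
\[
\mathcal X=\bigcup_j\mathcal X_{1/j}\cap[\lambda^{(j)},\lambda^{(j+1)}),
\]
the union being over large $j$.

Now let $\Re z\to\infty$ outside $\mathcal X$. Theorem~\ref{T1} covers the case $\Im z\ge\Re z$, so we may suppose that the points $z$ form an admissible sequence. Passing to subsequences, we may also suppose that $y\to\infty$ or $w\to w_0$. By \e{PhiPsi}, \e{Psi}, \e{out} and Lemma~\ref{Airy},
\begin{equation}\label{fin}
\begin{aligned}
\Phi_n&=(1,0)^\top+o_*(1)&&\text{for }n\le n_-,\\
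\Phi_n&=(1,O(1))^\top+o_*(1)&&\text{for }n\ge n_+,\\
\Psi_n&=(1,0)+o_*(1)&&\text{for }n\le n_-\text{ and for }n\ge n_+.
\end{aligned}
\end{equation}
If $y\to\infty$, the last line holds for all $n$. Hence $D=\Psi_{n_-}\Phi_{n_-}=1+o_*(1)$. As $D$ does not depend on $L$, this proves (i).

Let $w\to w_0$. On $[n_-,n_+]$ we have $\chi_n=w_0-t+o(1)$, by \e{mid} and \e{chi}. On the near zones $|\chi_n|\ge cd_n/g_n\ge c(L^{-1}+\ep)^{-1}$, and on the far zones $|\chi_n|\to\infty$ uniformly. For real $z$, $\chi_n$ is positive for $n\le n_-$ and negative for $n\ge n_+$. So the three regimes $\chi_n\to+\infty$, $\chi_n=O(1)$, $\chi_n\to-\infty$ correspond to $t\to-\infty$, $t=O(1)$, $t\to+\infty$.

Assertion (ii) and formula \e{PR1} now follow from \e{back} and \e{fin}; for \e{PR1} we use $1-\z_n^2=2e^{-\gamma_n}(\lambda_n^2-1)^{1/2}$. Formula \e{PR2} is \e{vA}.

For $n\ge n_+$ and real $z$, we have $\gamma_n=i\theta$ with $0<\theta<\pi$, and $|q_n|=|q_\infty|$. Since $V_n(P)$ is real,
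\[
v_n=2\Re\big((1-\z_n^2)^{-1/2}\xi_n\big),\qquad (1-\z_n^2)^{-1/2}=(2\sin\theta)^{-1/2}e^{i\theta/2-i\pi/4}.
\]
Substituting $\xi_n=(a_0\kappa_n)^{1/2}q_n^{-1}(1+o_*(1))$, we obtain \e{PR3}. \qed

\section{Examples}

\subsection{Power growth}

Let $a_n=(n+1)^p$, $0<p\le1$, and $b_n=0$. Then \e{Dini} holds. Put $R=|\lambda/2|^{1/p}$, $F(s)=\arccosh(s^{-p})$ for $s\le1$, and $F(s)=0$ for $s>1$. The function $F(s)+p\log s$ is absolutely continuous on $[0,1]$. So the midpoint rule and Stirling's formula give
\[
\sum_{n\ge0}F\Big(\frac{n+1/2}R\Big)=\frac R2B\Big(\frac1{2p},\frac12\Big)-\frac p2\log2+o(1),
\]
where $B$ is the beta function. In \e{tau0}, $n+1/2$ is replaced by $\sqrt{n(n+1)}$, and by $1$ for $n=0$. By Wallis' formula this adds $-\frac p2\log\pi+o(1)$ to the sum. Thus Theorem~\ref{T2} gives
\[
\tau(\lambda)=(2\pi)^{p-1}\exp\Big(-B\Big(\frac1{2p},\frac12\Big)\Big|\frac\lambda2\Big|^{1/p}\Big)(1+o(1)).
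\]
For $p=1/2$ and $p=1$ this agrees with the known weights $(2\pi)^{-1/2}e^{-\lambda^2/2}$ and $(2\cosh(\pi\lambda/2))^{-1}$.

\subsection{Steep ramps}

Let $b_n=0$, $a_0=1$ and
\[
\log(a_{n+1}/a_n)=\frac1{2(n+1)}+\upsilon_n .
\]
Here $\upsilon_n$ vanishes outside a family of separated intervals $[N,N+l)$, which we call \emph{ramps}. On a ramp of \emph{height} $\varepsilon$ we set $\upsilon_n=\varepsilon/l$. Suppose that \e{A1} and \e{A2} hold. To a ramp we attach the number
\[
\vartheta=l\varepsilon^{1/2}+N^{-1}\varepsilon^{-3/2}+\sum\frac{\tilde\varepsilon N}{\tilde d}.
\]
The sum is over the other ramps meeting $[N/3,3N]$; $\tilde\varepsilon$ is the height of such a ramp, and $\tilde d\ge10$ is its distance from the given one. The next lemma is a discrete form of the elementary formula for transmission through a potential step.

\begin{lemma}\label{ramp}
There is an absolute constant $\vartheta_0>0$ such that every sufficiently distant ramp with $\vartheta\le\vartheta_0$ produces an interval of logarithmic length $\varepsilon/3$ in $\mathcal Z$. The intervals produced by different ramps are disjoint.
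\end{lemma}

\begin{proof}
Put $m_-=N-1$ and $m_+=N+l+1$. Consider the interval of those $\lambda$ for which $\log\lambda_{m_-}=s\varepsilon$ with $1/3\le s\le2/3$. Since $l/N\le\vartheta^2\varepsilon$, we have
\[
\log\lambda_{m_+}=-(1-s)\varepsilon(1+O(\vartheta)).
\]
As $\lambda_n$ decreases in $n$, these intervals are disjoint for different ramps.

On $[N/2,m_-]$ and $[m_+,2N]$ we apply Lemma~\ref{red} with
\[
\sigma_n=\frac1{4n}+\frac1{4(n+1)},\q \nu_n=\upsilon_n+\upsilon_{n-1}+n^{-2},\q
\theta_n=c\Big(\varepsilon+\frac{\operatorname{dist}(n,[m_-,m_+])}N\Big).
\]
Both $\mathcal R$ and $\sum\nu_n/\theta_n$ are $O(\vartheta)$, so the deviation on these intervals is $O(\vartheta)$. On $[0,N/2]$ and $[2N,\infty)$ it is $o(1)$, by Proposition~\ref{far}. Therefore $\Phi_{m_-}$ and $\Psi_{m_+}$ differ from $(1,0)^\top$ and $(1,0)$ by $O(\vartheta)+o(1)$.

On $[m_-,m_+]$ we use \e{Euler} with $\ell=(2\varepsilon)^{-1/2}$. There $\lambda_n-1=O(\varepsilon)$ and $\sum|\delta_n|=O(\varepsilon/l+l/N^2)$. So the transfer matrix for $(v,\dot v)$ is $I+O(\vartheta)$, and $q_{m_+}/q_{m_-}=1+O(\vartheta)$. Formula \e{Y} holds at $m_\pm$ with the error $O(\vartheta)$ and with $k_-=\sqrt s$, $k_+=i\sqrt{1-s}$. Hence
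\[
D(\lambda)=\Psi_{m_+}T(m_-,m_+)\Phi_{m_-}=\frac{k_-+k_+}{2\sqrt{k_-k_+}}+O(\vartheta)+o(1).
\]
By \e{tau}, $\tau/\tau_0=4\sqrt{s(1-s)}+O(\vartheta)+o(1)$. The main term is at least $4\sqrt2/3>3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

(i) Take ramps with $l=1$ and $\varepsilon=2^{-j}$ at points $N_j\ge4^j$, where $N_{j+1}\ge10N_j$. Then \e{A1}, \e{A2}, \e{A3} hold and $\vartheta\to0$. If $N_j$ grows fast enough, then $\psi\ge2^j$ on the $j$-th interval of Lemma~\ref{ramp}. So $\int_{\mathcal Z}\psi(\lambda)\lambda^{-1}d\lambda=\infty$.

(ii) Fix a large constant $Q$. For each large $j$, place $\lfloor2^{2j/3}/(j\log j)\rfloor$ equally spaced ramps in $[2^j,2^{j+1})$, with
\[
\varepsilon=Q2^{-2j/3},\qquad l=\lceil2^{j/3}/Q\rceil .
\]
Then $\sigma_n=\log(a_{n+1}/a_n)\asymp1/n$. The variation of $\sigma_n^r$ over the $j$-th block is $O(2^{(2/3-r)j})$, which is summable for $r>2/3$. In particular, \e{A2} holds. The total height of the ramps in the $j$-th block is asymptotic to $Q/(j\log j)$. So $a_n=O(n)$, and \e{A1} holds too.

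Consecutive ramps are at a distance at least $c2^{j/3}j\log j$. Therefore
\[
\vartheta\le C(Q^{-1/2}+Q/\log j)
\]
with an absolute constant $C$. This is less than $\vartheta_0$ if $Q$, and then $j$, are large. Since $\sum1/(j\log j)=\infty$, Lemma~\ref{ramp} shows that $\mathcal Z$ has infinite logarithmic measure. \qed

\end{document}
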